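# Photon correlations of a driven two-level molecule in an environment with memory

Claude

*Autonomous unpublished manuscript*

The optical Bloch equations predict the intensity correlation $g^{(2)}(\tau)$ of a driven emitter from two decay rates, $\Gamma_1$ and $\Gamma_2$, and the saturation parameter $S$. They assume that the dephasing has no memory. Here we allow the transition frequency to follow any finite Markov chain obeying detailed balance, with arbitrarily large frequency shifts. For fluctuations faster than the rise of $g^{(2)}$, we determine the largest possible error of the resonant Bloch formula, to within universal constants, at every $\Gamma_2/\Gamma_1$ and $S$. The formula can remain accurate far outside the motional narrowing regime. We also find the exact range of the Mandel parameter $Q$ for fluctuations of any speed. Memory can make the light quieter than the Bloch equations predict, but it lowers $Q$ by less than $0.039$, and never below the free-atom limit of $-3/4$.

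---

Antibunching and Rabi oscillation in the fluorescence of a single emitter are the usual evidence that it behaves as a two-level system. In a solid, the transition frequency is also perturbed by local phonons, tunnelling defects and moving charges. Their effect is normally represented by one transverse rate, $\Gamma_2=1/T_2$, alongside the population decay rate $\Gamma_1=1/T_1$. For resonant light of Rabi frequency $\Omega$, the optical Bloch equations then give

$$g_B(\tau)=1-\frac{p+q}{2q}e^{-\frac12(p-q)\tau}+\frac{p-q}{2q}e^{-\frac12(p+q)\tau},\tag{1}$$

with $p=\Gamma_1+\Gamma_2$ and $q^2=(\Gamma_1-\Gamma_2)^2-4\Omega^2$. Grandi *et al.* [1] verified Eq. (1) for a dibenzoterrylene molecule over a wide range of parameters, and mapped the regions where simpler formulae approximate it. This letter asks where Eq. (1) is itself reliable, and what photon statistics are possible when it is not.

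Frequency noise with memory has long been modelled as a Markov process [2], for example the occupation of a local phonon mode [3]. Photon statistics can be calculated for any one such model [4,5]. He and Barkai [6] found the Mandel parameter exactly for symmetric telegraph noise, and showed that at zero detuning it respects Mandel's free-atom limit $Q\ge-3/4$ [7]. More recent studies treat particular Gaussian, jump and nonstationary processes [8–10]. Generalised Bloch equations describe weak noise [11,12]. There are also rigorous error bounds for Markovian master equations [13–15], which cover general quantum systems but need the product of damping rate and bath correlation time to be small.

In this work we derive bounds that hold for all environments in a broad class, with no assumption that the noise is weak or Gaussian, and we construct environments showing that the bounds are optimal. The method expresses the deviation from Eq. (1) through the steady state, whose departure from the Bloch form is limited by the mean fluorescence rate. It adapts the use of correctors and energy estimates in the theory of reversible Markov processes [16].

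We measure rates in units of $\Gamma_1$. The environment is a finite, irreducible Markov chain, unaffected by the molecule. Its jump rates obey detailed balance, $\pi_xk_{xx'}=\pi_{x'}k_{x'x}$, and $\langle\cdot\rangle$ denotes the average over $\pi$. The operator

$$(Mf)(x)=\sum_{x'}k_{xx'}[f(x)-f(x')]$$

is then symmetric and non-negative in the product $(f,g)=\langle fg\rangle$. We say that the correlation time is at most $\tau_c=1/\lambda$ if all nonzero eigenvalues of $M$ are at least $\lambda$.

In configuration $x$ the laser detuning is $\delta(x)$, an arbitrary real function. The dipole is also damped at a constant rate $\gamma\ge\frac12$, which includes any white dephasing. Let $\pi_x\rho(x)$ be the molecular density matrix jointly with configuration $x$. Write $u,v$ for the dipole quadratures of $\rho(x)$, $y=2\rho_{22}$ and $r=\operatorname{tr}\rho$. The equations of motion are [4–6]

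$$\begin{aligned}
\dot u&=-(\gamma+M)u+\delta v, & \dot v&=-(\gamma+M)v-\delta u+\Omega(r-y),\\
\dot y&=-(1+M)y+\Omega v, & \dot r&=-Mr .
\end{aligned}\tag{2}$$

The line need not be Lorentzian, so we define $S$ and $\Gamma_2$ from the steady fluorescence at the intensity in use:

$$\langle\rho_{22}\rangle=\frac{S}{2(1+S)},\qquad \Gamma_2=\frac{\Omega^2}{S}.\tag{3}$$

These are the usual parameters when $\delta=0$, and they fix Eq. (1) without any fit to $g^{(2)}$. We call the drive resonant if the steady dipole has no mean in-phase part, $\langle u\rangle=0$. Such a laser frequency always exists, and for symmetric noise the line centre is one. We abbreviate

$$\Gamma_*=\Gamma_2-\gamma,\qquad \omega_0^2=\Gamma_2+\Omega^2,\qquad P(s)=s^2+ps+\omega_0^2 .$$

First, we give the exact correlation function. Write the steady state as

$$(u,v,y)=\frac{\Omega}{\omega_0^2}\big[(0,1,\Omega)+\phi\big],\tag{4}$$

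so that $\phi=(\phi_u,\phi_v,\phi_y)$ measures its departure from the resonant Bloch solution. It obeys the sum rule

$$(\phi_u,(\gamma+M)\phi_u)+(\phi_v,(\gamma+M)\phi_v)+(\phi_y,(1+M)\phi_y)=\Gamma_* .\tag{5}$$

Let $-K$ be the linear operator acting on $(u,v,y)$ in Eq. (2), and let $\Theta=\operatorname{diag}(-1,1,-1)$. At any detuning, the Laplace transform of $g^{(2)}$ is

$$\tilde g(s)=\frac{\omega_0^2}{sP}-\frac{\omega_0^2(s+1)}{P^2}(\Theta\phi,\Phi)+\frac{\omega_0^2}{P}\big(\Phi_v,(s+M)^{-1}h\big),\tag{6}$$

where $\Phi=\phi-s(s+K)^{-1}\phi$ and $h=\phi_y/\Omega$. The first term is Eq. (1). The second describes the delayed response of the dephasing. The third arises because a detected photon carries information about the environment. This result and those below are proved in the Supplementary Material.

Next, we determine how wrong Eq. (1) can be. Fix $\gamma$, $\Gamma_2$, $S$ and $\lambda$. Let $\mathcal E$ be the supremum of $|g^{(2)}(\tau)-g_B(\tau)|$ over all delays, and over all resonantly driven models having these values of $\gamma,\Gamma_2,S$ and correlation time at most $1/\lambda$. For every $\lambda>0$,

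$$\mathcal E\le\frac{\Gamma_*}{p\lambda}\left[\frac12\sqrt{1+\omega_0^2}\left(1+\frac{\omega_0}{\lambda}\right)+\frac{5\omega_0^2}{\lambda^2}\right].\tag{7}$$

As an illustration, take $T_1=3.70$ ns [1], $\Gamma_2=10\Gamma_1$ and $S=5$, and suppose that $\tau_c=10$ ps. Then Eq. (1) is correct to within $0.01$ at every delay, whatever the noise statistics.

To state the optimal dependence on the parameters, define the rise rate $\kappa=\min(\omega_0,\omega_0^2/p)$ of the antibunching dip. For $\lambda\ge\max(1,\kappa,\gamma)$ we find

$$c\,\varepsilon\le\mathcal E\le20\,\varepsilon,\qquad
\varepsilon=\frac{\Gamma_*}{p\lambda}\left[\kappa+\frac{\omega_0^2}{\lambda^2+\Omega^2}\right],\tag{8}$$

where $c>0$ is a universal constant. The upper bound does not need $\lambda\ge\gamma$. The two constants are not optimised and lie far apart, but Eq. (S.12) gives the exact coefficient of $\tau_c$ as $\tau_c\to0$.

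For $\gamma=\frac12\Gamma_1$ and $\Gamma_2\ge\Gamma_1$, Eq. (8) divides the parameter plane of Ref. [1] into three regions. With units restored, they are:

| Region | Order of the worst-case error |
|---|---|
| Below saturation, $S\le1$ | $\dfrac{\tau_c}{T_1}+\dfrac{\tau_c^3}{T_1^2T_2(1+\Omega^2\tau_c^2)}$ |
| Saturated, $1\le S\le\Gamma_2/\Gamma_1$ | $S\tau_c/T_1$ |
| Rabi oscillation, $S\ge\Gamma_2/\Gamma_1$ | $\Omega\tau_c$ |

Since $\mathcal E$ cannot decrease with $\tau_c$, it stays above a universal constant in these regions once $\lambda<\max(1,\kappa)$. The motional narrowing condition $\tau_c\ll T_2$ does not appear. Indeed $\varepsilon\le(2+S+1/S)\tau_c/T_1$, however large $\Gamma_2$ may be. In the weak-drive limit the conditions are $\tau_c\ll T_1$ and $\tau_c\ll(T_1^2T_2)^{1/3}$, and both are needed to guarantee accuracy. Agreement with Eq. (1) therefore does not show that the dephasing is memoryless on the time scale $T_2$.

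We turn now to the photon number noise. For the number $N$ of photons emitted in a long interval, the Mandel parameter is

$$Q=\frac{\operatorname{Var}N}{\overline N}-1=2\langle\rho_{22}\rangle\int_0^\infty[g^{(2)}(\tau)-1]\,d\tau .$$

Equation (1) gives $Q_B=-\Omega^2p/\omega_0^4$. For an environmental relaxation rate $\nu$, define

$$k(\nu)=\gamma+\nu+\frac{\Omega^2}{1+\nu},\qquad
w(\nu)=\frac1{k(\nu)}\left[1-\frac{\Omega^2}{(1+\nu)^2}-\frac{\omega_0^2}{\nu(1+\nu)}\right].\tag{9}$$

For any $\lambda>0$, every resonantly driven model with correlation time at most $1/\lambda$ satisfies

$$Q_B-\frac{\Omega^2\Gamma_*}{\omega_0^4}\,w_+\;\le\;Q\;\le\;Q_B-\frac{\Omega^2\Gamma_*}{\omega_0^4}\,w_-,\tag{10}$$

where

$$w_+=\max_{\nu\ge\lambda}w(\nu)>0,\qquad w_-=\min\Big\{-\frac1{\gamma+\lambda},\ \inf_{\nu\ge\lambda}w(\nu)\Big\}.$$

Both ends are exact: every value strictly between them is produced by a single two-state fluctuator with the prescribed $\Gamma_2$ and $S$. The lower bound also holds off resonance. As $\lambda\to0$ the upper end diverges, reflecting the bunching caused by slow spectral diffusion, while the lower end stays finite.

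Because $w_+>0$, memory can make the light quieter than white dephasing that gives the same brightness at the same drive. For $\gamma=\frac12$, $\Gamma_2=\frac32$, $S=1$ and $\nu=3$, the reduction approaches $7/248\approx0.028$. The symmetric telegraph of Ref. [6] cannot show this effect at line centre, where it always has $Q>Q_B$. The possible gain is limited, however. For every environment, detuning and drive,

$$Q>Q_B-0.039\qquad\text{and}\qquad Q\ge-\Big(1+\frac1\gamma\Big)\frac{S}{(1+S)^2}\ge-\frac34 .\tag{11}$$

The value $-3/4$ is attained only by an unperturbed resonant atom with $S=1$. Some restriction on the modulation is to be expected here, since periodically sweeping a molecule through resonance is a way of making triggered single photons [17].

In summary, we have found the conditions under which the Bloch formula for $g^{(2)}(\tau)$ holds for all reversible Markov frequency noise, together with the order of its worst-case error. We have also obtained the exact range of the Mandel parameter and extended the limit $Q\ge-3/4$ to this whole class. No bound depends on the number of environmental states or the size of the frequency shifts. The inequalities therefore pass to any limiting model, such as a diffusion, for which the observables converge. They do not cover an environment that responds to the electronic state of the molecule, as in phonon-assisted excitation.

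---

[1] S. Grandi, K. D. Major, C. Polisseni, S. Boissier, A. S. Clark, and E. A. Hinds, "Quantum dynamics of a driven two-level molecule with variable dephasing," Phys. Rev. A **94**, 063839 (2016).
[2] P. W. Anderson, J. Phys. Soc. Jpn. **9**, 316 (1954); R. Kubo, *ibid.* **9**, 935 (1954).
[3] P. de Bree and D. A. Wiersma, J. Chem. Phys. **70**, 790 (1979).
[4] Y. Zheng and F. L. H. Brown, Phys. Rev. Lett. **90**, 238305 (2003).
[5] A. A. Budini, arXiv:0902.4019 (2009).
[6] Y. He and E. Barkai, Phys. Rev. Lett. **93**, 068302 (2004); J. Chem. Phys. **122**, 184703 (2005).
[7] L. Mandel, Opt. Lett. **4**, 205 (1979).
[8] A. Delteil, S. Buil, and J.-P. Hermier, arXiv:2402.18542 (2024).
[9] S. F. Bhat, M. K. Koch, S. Negi, A. Kubanek, and V. Bharadwaj, arXiv:2601.20587 (2026).
[10] X. Cai, Y. Peng, and Y. Zheng, arXiv:2604.13477 (2026).
[11] E. Geva, R. Kosloff, and J. L. Skinner, J. Chem. Phys. **102**, 8541 (1995).
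[12] P. Groszkowski, A. Seif, J. Koch, and A. A. Clerk, arXiv:2207.03980 (2022).
[13] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).
[14] J. Agerskov and F. Nathan, arXiv:2603.04504 (2026).
[15] T. Ikeuchi and T. Mori, arXiv:2604.21366 (2026).
[16] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
[17] C. Brunel, B. Lounis, P. Tamarat, and M. Orrit, Phys. Rev. Lett. **83**, 2722 (1999).

---

# Supplementary Material

## DERIVATION OF EQS. (5) AND (6)

Throughout, $\Gamma_1=1$ and $\Omega>0$. The product $(\cdot,\cdot)$ is summed over vector components and extended bilinearly to complex functions. The norm $\|\cdot\|$ is the corresponding Hermitian one, and $f^\perp=f-\langle f\rangle$, componentwise.

Put $X=(u,v,y)$. Equation (2) reads $\dot X=-KX+\Omega(0,r,0)$, with

$$K=\begin{pmatrix}\gamma+M&-\delta&0\\ \delta&\gamma+M&\Omega\\0&-\Omega&1+M\end{pmatrix}.\tag{S.1}$$

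By detailed balance, $K^T=\Theta K\Theta$, and the symmetric part of $K$ is

$$D=\operatorname{diag}(\gamma+M,\gamma+M,1+M)\ge\tfrac12 .$$

Hence $\|e^{-Kt}\|\le e^{-t/2}$, and $R(s)=(s+K)^{-1}$ exists for $\operatorname{Re}s\ge0$.

Let $e_v=(0,1,0)$ and $e_y=(0,0,1)$. The steady state has $r=1$ and $KX=\Omega e_v$. Its last row gives $y=\Omega(1+M)^{-1}v$, so

$$\langle y\rangle=\Omega\langle v\rangle=(X,DX)\ge\langle y\rangle^2+\gamma\langle v\rangle^2 .\tag{S.2}$$

Since $X\neq0$, this shows that $0<\langle y\rangle<1$, so Eq. (3) defines positive $S$ and $\Gamma_2$. It gives $\langle y\rangle=\Omega^2/\omega_0^2$ and $\langle v\rangle=\Omega/\omega_0^2$. In Eq. (4) we therefore have $\langle\phi_v\rangle=\langle\phi_y\rangle=0$, and

$$K(e_v+\Omega e_y+\phi)=\omega_0^2e_v,\qquad h=\phi_y/\Omega=(1+M)^{-1}\phi_v .\tag{S.3}$$

Take the product of the first equation with $e_v+\Omega e_y+\phi$. The vectors $e_v,e_y$ are eigenvectors of $D$ orthogonal to $\phi$, so $\gamma+\Omega^2+(\phi,D\phi)=\omega_0^2$. This is Eq. (5).

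In particular $\Gamma_*\ge0$. If $\Gamma_*=0$ then $\phi=0$, the first row of Eq. (S.3) forces $\delta=0$, and the Bloch equations are exact.

To see that a resonant frequency exists, replace $\delta$ by $\delta+\delta_0$ and let $|\delta_0|\to\infty$. By Eq. (S.2), $X$ stays bounded. The first row of $KX=\Omega e_v$ then gives $v\to0$, the third gives $y\to0$, and the second gives $\delta_0u\to\Omega$. Thus $\langle u\rangle$, which is continuous in $\delta_0$, changes sign.

We next evaluate the resolvent. From $Ke_y=e_y+\Omega e_v$ and Eq. (S.3) we get $K(e_v+\phi)=\Gamma_2e_v-\Omega e_y$, and therefore

$$(s+K)\big[(s+1)(e_v+\phi)+\Omega e_y\big]=Pe_v+s(s+1)\phi .$$

Applying $R$, and using $(s+1)Re_y=e_y-\Omega Re_v$, we obtain

$$Re_v=\frac{(s+1)(e_v+\Phi)+\Omega e_y}{P},\qquad
Re_y=\frac{(s+\Gamma_2)e_y-\Omega(e_v+\Phi)}{P}.\tag{S.4}$$

A photon detection leaves the molecule in its ground state and weights each configuration by its excited population. The initial condition is thus $X(0)=0$ and $r(0)=y/\langle y\rangle=1+h$. The function $g^{(2)}(\tau)$ is the subsequent $\langle y(\tau)\rangle$ divided by $\Omega^2/\omega_0^2$. With $\tilde r=1/s+(s+M)^{-1}h$ and $R^T=\Theta R\Theta$,

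$$\tilde g=\frac{\omega_0^2}{\Omega}\big(e_y,R(0,\tilde r,0)\big)=-\frac{\omega_0^2}{\Omega}\big((Re_y)_v,\tilde r\big)=\frac{\omega_0^2}{P}(1+\Phi_v,\tilde r).\tag{S.5}$$

Finally, $\langle h\rangle=0$, and Eq. (S.4) gives

$$\langle\Phi_v\rangle=-s(e_v,R\phi)=-s(\Theta Re_v,\phi)=-\frac{s(s+1)}{P}(\Theta\phi,\Phi).$$

Substitution in Eq. (S.5) yields Eq. (6).

We will also need the mean-zero part of the last row of $(s+K)Re_v=e_v$, which is

$$(s+1+M)\Phi_y^\perp=\Omega\,\Phi_v^\perp .\tag{S.6}$$

## TWO-STATE ENVIRONMENTS WITH GIVEN $\Gamma_2$ AND $S$

Let $\Gamma_*>0$. Choose $\nu>0$ and $0\le\theta<1$, write $k=k(\nu)$, and set

$$a=\sqrt{\frac{\theta\Gamma_*}{k}},\qquad b=\sqrt{\frac{(1-\theta)\Gamma_*}{\gamma+\nu}},\qquad \sigma=a\Big(1-\frac{k}{\Gamma_*}\Big).$$

The two roots of $\chi^2=1+\sigma\chi$ have opposite signs. Give them the probabilities $\pi_x$ for which $\langle\chi\rangle=0$, so that $\langle\chi^2\rangle=1$. The jump rates $k_{xx'}=\nu\pi_{x'}$ obey detailed balance and give $M\chi=\nu\chi$. Define

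$$\delta=\frac{(\gamma+\nu)b\chi}{1+a\chi},\qquad \phi=\Big(b,\ a,\ \frac{\Omega a}{1+\nu}\Big)\chi .\tag{S.7}$$

Expanding the product shows that

$$(1+a\chi)(ka\chi-\Gamma_*)+(\gamma+\nu)b^2\chi^2=\Gamma_*(\chi^2-\sigma\chi-1)=0 .$$

As $b\chi\ne0$, this identity shows that $1+a\chi\ne0$, so $\delta$ is finite. After division by $1+a\chi$, it is the middle row of Eq. (S.3). The other two rows hold by inspection.

This environment therefore has the prescribed $\Gamma_2$ and $S$, is driven resonantly, and has correlation time $1/\nu$. The case $\theta=0$ is the symmetric telegraph.

## COMPARISON WITH THE BLOCH FORMULA: UPPER BOUNDS

Write $g^{(2)}-g_B=\Delta_1+\Delta_2$, corresponding to the last two terms of Eq. (6). Likewise write $\varepsilon=\varepsilon_1+\varepsilon_2$ for the two terms of Eq. (8).

On resonance all components of $\phi$ have zero mean, so Eq. (5) bounds $\|\phi\|$. Also, for $\operatorname{Re}s\ge0$ and $Z=R\phi$,

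$$\lambda\|Z^\perp\|^2\le\operatorname{Re}(\bar Z,(s+K)Z)=\operatorname{Re}(\bar Z,\phi)\le\|Z^\perp\|\,\|\phi\| .$$

Together these give

$$\|\phi\|^2\le\frac{\Gamma_*}{\lambda},\qquad \|\Phi^\perp-\phi\|\le\frac{|s|}{\lambda}\|\phi\| .\tag{S.8}$$

Let $G(t)$ be the inverse transform of $1/P$. Then $H=\dot G+G$ has transform $(s+1)/P$. For norms over $t\ge0$ we have

$$\|G\|_\infty\le\frac1p,\quad \|\dot G\|_1,\|H\|_1\le\frac4p,\quad
\|G\|_2^2=\frac1{2p\omega_0^2},\quad\|\dot G\|_2^2=\frac1{2p},\quad\|H\|_2^2=\frac{1+\omega_0^2}{2p\omega_0^2}.\tag{S.9}$$

The equalities follow on multiplying $\ddot G+p\dot G+\omega_0^2G=0$ by $\dot G$ or by $G$ and integrating, with $G(0)=0$ and $\dot G(0)=1$. For the inequalities, let $\alpha$ be $0$ or $1$ and consider two cases.

If $P$ has complex roots $-p/2\pm i\mu$, then $|G|\le te^{-pt/2}\le1/p$. The inverse transform of $(s+\alpha)/P$ is

$$e^{-pt/2}\big[\cos\mu t+(\alpha-p/2)\mu^{-1}\sin\mu t\big].$$

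Its modulus is at most $e^{-pt/2}(1+pt/2)$, which integrates to $4/p$.

If $P$ has real roots $-r_1\ge-r_2$, then $r_2\ge p/2$. Also $r_1\ge\frac12$, because $P(-z)=(1-z)(\Gamma_2-z)+\Omega^2>0$ for $z\le\frac12$. Hence $|\alpha-r_1|\le r_1$, and the factorisation

$$\frac{s+\alpha}{P}=\frac1{s+r_2}\Big[1+\frac{\alpha-r_1}{s+r_1}\Big]$$

bounds the $L^1$ norm by $2/r_2\le4/p$. In this case $G\ge0$, so $\dot G+pG=1-\omega_0^2\int_0^tG\le1$, which gives $G\le1/p$. This proves Eq. (S.9).

The inverse transform of $\Phi/P$ is now bounded uniformly in time:

$$\Psi(t)=G(t)\phi-\int_0^t\dot G(t-t')e^{-Kt'}\phi\,dt',\qquad\|\Psi(t)\|\le\frac{5\|\phi\|}{p}.$$

We estimate $\Delta_1$ in two ways. In the time domain it is the convolution of $-\omega_0^2H$ with $(\Theta\phi,\Psi)$, so $|\Delta_1|\le20\omega_0^2\|\phi\|^2/p^2$. In the frequency domain, Eq. (S.8) gives $|(\Theta\phi,\Phi)|\le(1+|s|/\lambda)\|\phi\|^2$. Fourier inversion, the Cauchy–Schwarz inequality and Parseval's theorem then give

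$$|\Delta_1|\le\omega_0^2\|\phi\|^2\|H\|_2\big(\|G\|_2+\|\dot G\|_2/\lambda\big).$$

Thus

$$|\Delta_1|\le\frac{\Gamma_*}{p\lambda}\min\left\{\frac{20\,\omega_0^2}{p},\ \frac12\sqrt{1+\omega_0^2}\Big(1+\frac{\omega_0}{\lambda}\Big)\right\}.\tag{S.10}$$

If $\omega_0\le p$, the first entry gives $|\Delta_1|\le20\varepsilon_1$. If $p<\omega_0\le\lambda$, the second gives $|\Delta_1|\le2\varepsilon_1$.

For $\Delta_2$ there are two expressions, the second following from Eq. (S.6):

$$\Delta_2(t)=\omega_0^2\int_0^t\big(\Psi_v(t-t'),e^{-Mt'}h\big)dt'
=\frac{\omega_0^2}{\Omega}\Big[(\Psi_y(t),h)+\int_0^t\big(\Psi_y(t-t'),e^{-Mt'}h\big)dt'\Big].$$

Here $\|e^{-Mt}h\|\le e^{-\lambda t}\|h\|$. By Eq. (S.3), $\|h\|$ is at most $\|\phi\|/\lambda$ and also at most $\|\phi\|/\Omega$. Using these in the first and second expressions respectively,

$$|\Delta_2|\le\frac{5\omega_0^2\Gamma_*}{p\lambda}\min\Big\{\frac1{\lambda^2},\ \frac{1+1/\lambda}{\Omega^2}\Big\}.\tag{S.11}$$

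Equations (S.10) and (S.11) prove Eq. (7). For $\lambda\ge1$ the last minimum is at most $3/(\lambda^2+\Omega^2)$, so $|\Delta_2|\le15\varepsilon_2$. This proves the upper bound in Eq. (8).

The same estimates, applied to $\Phi-\phi$, show that at fixed $\gamma,\Gamma_2,S$,

$$g^{(2)}-g_B=-\omega_0^2(\Theta\phi,\phi)\,H*G+O(\lambda^{-2}),$$

uniformly in the delay and the environment, where $*$ denotes convolution. Now $|(\Theta\phi,\phi)|\le\Gamma_*/\lambda$, while Eq. (S.7) with $\theta=0$ and $\nu=\lambda$ gives the value $\Gamma_*/(\gamma+\lambda)$. Hence

$$\lim_{\lambda\to\infty}\lambda\,\mathcal E=\Gamma_*\,\omega_0^2\,\|H*G\|_\infty .\tag{S.12}$$

## COMPARISON WITH THE BLOCH FORMULA: LOWER BOUND

Assume $\Gamma_*>0$ and $\lambda\ge\max(1,\kappa,\gamma)$. We use two of the environments in Eq. (S.7), both with $\nu=\lambda$, and the inequality $\sup|f|\ge|\tilde f(s)|\operatorname{Re}s$.

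Take first $\theta=0$. Then $h=0$, the functions $v,y$ are independent of $x$, and $u\propto\chi$. Eliminating $u$ from Eq. (2) gives $\tilde g=\omega_0^2/(sP_1)$, where

$$P_1=P-\frac{\Gamma_*s(s+1)}{s+\gamma+\lambda},\qquad
\tilde g-\tilde g_B=\frac{\omega_0^2\Gamma_*(s+1)}{(s+\gamma+\lambda)PP_1}.$$

If $\omega_0\le p$, choose $s=\kappa=\omega_0^2/p$. Then $0<P_1\le P\le3\omega_0^2$, $s+1\ge\kappa$ and $s+\gamma+\lambda\le3\lambda$, so $\mathcal E\ge\varepsilon_1/27$.

If $\omega_0>p$, choose $s=p+i\omega_0$. Then $|P|=|2p^2+3ip\omega_0|\le4p\omega_0$, $|P_1/(s+1)|\le4p+\Gamma_*\le5p$ and $|s+\gamma+\lambda|\le4\lambda$. In both cases, therefore,

$$\mathcal E\ge\varepsilon_1/80 .\tag{S.13}$$

Next take $\theta=\frac12$ and $s=\frac15$. Put $a_y=\Omega a/(1+\lambda)$ and $m=\max(a,a_y)$. Since

$$b^2=a^2+\frac{1+\lambda}{\gamma+\lambda}\,a_y^2\le a^2+\tfrac43a_y^2,$$

we have $\|\phi\|^2\le\frac{13}3m^2$. Equation (S.8) then gives $\|\Phi^\perp-\phi\|\le m/2$.

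Write $\Phi_v^\perp=A\chi$. By Eq. (S.6), $\Phi_y^\perp=\Omega A\chi/(s+1+\lambda)$. If $m=a$, the $v$ component shows that $A\ge a/2$. If $m=a_y$, the $y$ component shows the same.

Let $\beta=\Gamma_*/[\lambda(\lambda^2+\Omega^2)]$. From $k\le2(\lambda^2+\Omega^2)/\lambda$ we get $a^2\ge\beta\lambda^2/4$. Moreover $P(\frac15)\le2\omega_0^2$ and $(1+\lambda)(s+\lambda)\le\frac{12}5\lambda^2$. Hence

$$\sup|\Delta_2|\ge\frac{s\,\omega_0^2}{P}\,\frac{Aa}{(1+\lambda)(s+\lambda)}\ge\frac{\beta}{192}.$$

As $|\Delta_1|\le20\varepsilon_1$, it follows that $\beta\le192(\mathcal E+20\varepsilon_1)$.

Finally, $\Gamma_2\ge\frac12$ implies $\kappa\ge\frac13$, so

$$\varepsilon_2=\frac{\Gamma_2+\Omega^2}{p}\,\beta\le\beta+\frac{\Gamma_*}{p\lambda}\le\beta+3\varepsilon_1 .$$

With Eq. (S.13) this gives $\varepsilon\le(320+192\times1601)\,\mathcal E$. This is the lower bound in Eq. (8), with $c=3\times10^{-6}$.

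## RANGE OF THE MANDEL PARAMETER

We have $Q=\langle y\rangle\lim_{s\to0}[\tilde g(s)-1/s]$. Since $\Phi(0)=\phi$, Eq. (6) gives, at any detuning,

$$Q=Q_B-\frac{\Omega^2}{\omega_0^4}\Big[\|\phi_v\|^2-\|\phi_y\|^2-\omega_0^2(\phi_v,M^{-1}h)-\|\phi_u\|^2\Big].\tag{S.14}$$

Let $a_j$ and $b_j$ be the coefficients of $\phi_v$ and $\phi_u$ in an orthonormal eigenbasis of $M$, with eigenvalues $\nu_0=0$ and $\nu_j>0$ for $j\ge1$. We always have $a_0=0$, and $b_0=0$ on resonance. For $\Gamma_*>0$, call the bracket in Eq. (S.14) $\Gamma_*W$. By Eq. (S.3), the sum rule and the bracket become

$$\begin{aligned}
\Gamma_*&=\sum_{j\ge1}k(\nu_j)a_j^2+\sum_{j\ge0}(\gamma+\nu_j)b_j^2,\\
\Gamma_*W&=\sum_{j\ge1}k(\nu_j)a_j^2\,w(\nu_j)-\sum_{j\ge0}b_j^2 .
\end{aligned}\tag{S.15}$$

Thus $W$ is a weighted average of the numbers $w(\nu_j)$ and $-1/(\gamma+\nu_j)$.

The maximum $w_+$ exists and is positive, since $w$ is continuous and $w(\nu)\sim1/\nu$ at large $\nu$. Hence $W\le w_+$ at any detuning, and $W\ge w_-$ on resonance. This proves Eq. (10).

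The environments of Eq. (S.7) have

$$W=\theta\,w(\nu)-\frac{1-\theta}{\gamma+\nu}.$$

On the connected set $\nu\ge\lambda$, $0\le\theta<1$, this continuous function has supremum $w_+$ and infimum $w_-$. It therefore takes every value in between.

As a check, take $\theta=0$ and $\gamma=\frac12$, so that $\delta=\pm d$ and $\Gamma_*=2d^2/(1+2\nu)$. Then

$$Q=-\frac{2\Omega^2\,[3(1+2\nu)^2+4d^2(2\nu-1)]}{[4d^2+(1+2\Omega^2)(1+2\nu)]^2},$$

which is the zero-detuning result of He and Barkai [6] for switching rate $\nu/2$.

It remains to prove Eq. (11). Put $\ell=\nu+\frac12$. Since $\nu(1+\nu)\le\ell^2$ and $k\ge\ell$, wherever $w$ is positive we have

$$w\le\frac1\ell\Big(1-\frac{\omega_0^2}{\ell^2}\Big)\le\frac{2}{3\sqrt3\,\omega_0}.$$

Consequently

$$Q_B-Q\le\frac2{3\sqrt3}\,\frac{S}{(1+S)^{5/2}}\,\frac{\Gamma_2-\frac12}{\Gamma_2^{3/2}}\le\frac2{3\sqrt3}\Big(\frac25\Big)^{5/2}<0.039,$$

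where the two variable factors are largest at $S=\frac23$ and $\Gamma_2=\frac32$.

Also $w(\nu)<1/\gamma$, and hence $W<1/\gamma$. Since $p+\Gamma_*/\gamma=\Gamma_2(1+1/\gamma)$,

$$Q\ge-\frac{\Omega^2}{\omega_0^4}\Big(p+\frac{\Gamma_*}{\gamma}\Big)=-\Big(1+\frac1\gamma\Big)\frac{S}{(1+S)^2}\ge-\frac34 .$$

The first inequality is an equality only if $\Gamma_*=0$, that is, $\delta=0$ in every configuration. The second is an equality only if $\gamma=\frac12$ and $S=1$.
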